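\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step $#1.$ #2}}

\begin{document}

\title{Dressing to Order:\\ Counting and controlling the ring singularities\\ of $N$-solitonic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of ring singularities of the vacuum spacetimes obtained by dressing Minkowski space with non-real poles. For $N$ distinct poles there are exactly $N2^{N-1}$ rings on the $2^N$-sheeted surface that carries the solution. For $k$ poles of orders $N_j$ there are $2^{k-1}\sum N_j^2$. Rings are counted with multiplicity, and the count holds for all dressing constants at which finitely many explicit determinants are nonzero. Generically the rings are distinct curvature singularities. We then show that the constants can be chosen to prescribe the mass and the next $N-1$ multipole moments, with all rings distinct and with no strut or Misner string on the axes that reach the observer's end.
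\end{abstract}

\maketitle

\section{Introduction}

How many singularities does a dressed spacetime have? Can their number be fixed in advance, together with the mass, the angular momentum and the higher multipoles?

Beheshti and Tahvildar-Zadeh \cite{BT} proposed to treat the constants of the dressing method \cite{BZ,BT12} as control parameters. With one soliton they obtain the Kerr metric of prescribed mass $M$ and angular momentum $J$. Because their pole is non-real, this covers the range $|J|>M^2$. For two solitons they leave the singular set undetermined, and ask whether anything besides a second ring is created. We settle the question for every number of solitons.

Informally, there are two results. The first is that the number of rings does not depend on the dressing constants. For $k$ non-real poles of orders $N_1,\dots,N_k$ it is
\begin{equation}\label{eq:n}
n=2^{k-1}\,(N_1^2+\dots+N_k^2).
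\end{equation}
In the setting of \cite{BT} all poles are simple, and $n=N2^{N-1}$. The second is that any finite list of multipole moments with $M>0$ and no NUT charge is realized by a soliton spacetime with exactly $n$ distinct rings, whenever $\sum N_j$ is at least the length of the list. This includes every pair $(M,J)$ with $M>0$. The argument runs along the line
\[
\text{dressing}\longrightarrow\text{rational interpolation}\longrightarrow\text{winding numbers}\longrightarrow\text{control}.
\]

The two halves of the problem have so far been studied separately. Manko and Ruiz \cite{MR}, following Hern\'andez-Pastora, parametrize the $N$-soliton solution by $2N$ multipole coefficients; see \cite{CGC} for proofs and for the charged case. B\"ackdahl \cite{Bac} realizes convergent multipole sequences near infinity. These works prescribe more moments than we do, but they do not control the singular set.

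Rings, on the other hand, have been located family by family. Examples are the degenerate double-Kerr configurations \cite{HN}, a four-parameter two-soliton solution \cite{MMRR}, and the rapidly rotating Tomimatsu--Sato metrics, whose off-equatorial rings are noted in \cite{LB}. The authors of \cite{MMRR} point out that such analyses have usually been numerical. We know of no earlier count for general $N$-soliton data. The recent exclusion of multi-black-hole equilibria \cite{HKWX} concerns horizons, and hence real poles. Closest in spirit to our method are the local study of ergosurfaces in \cite{CGMS} and their relation to the failure of Riemann--Hilbert factorization in \cite{CC}. Extensions with $2^N$ sheets are familiar from static multi-wormholes \cite{Cle}.

Section 2 recalls the soliton metrics. This material is essentially classical \cite{Neu,NK,RMM}, and we rederive it because we need it at multiple poles, branch points and ergosurfaces. Section 3 proves the count and Section 4 the control theorem.

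\section{Gravitational Equations and Dressing}

\subsection{The Ernst formulation}
Put $\zeta=z+i\rho$. Where $X\ne0$, the metric
\begin{equation}\label{eq:metric}
ds^2=-X(dt+\Omega\,d\varphi)^2+X^{-1}\bigl(\rho^2d\varphi^2+e^{2u}|d\zeta|^2\bigr)
\end{equation}
solves the vacuum equations if the Ernst potential $\ve=X+iY$ \cite{Ern} and the functions $\Omega,u$ satisfy
\begin{equation}\label{eq:ernst}
X\Bigl(\ve_{\zeta\bz}-\frac{\ve_\zeta-\ve_\bz}{4i\rho}\Bigr)=\ve_\zeta\ve_\bz,\qquad
\Omega_\zeta=-\frac{i\rho Y_\zeta}{X^2},\qquad
2u_\zeta=\frac{i\rho\,\ve_\zeta\,(\bar\ve)_\zeta}{X^2}.
\end{equation}
As usual, $e^{2u}$ denotes a function with the sign of $X$.

\subsection{The dressing algorithm as an interpolation problem}
For a function of the spectral variable $w$, write $f^*(w)=\overline{f(\bar w)}$, and call $f$ \emph{real} if $f^*=f$. Fix distinct poles $\varpi_1,\dots,\varpi_k$ in the upper half-plane, with orders $N_j\ge1$, and set
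\[
N=\sum N_j,\qquad P=\prod_j(w-\varpi_j)^{N_j},\qquad \Pi=PP^*.
\]
A congruence modulo a polynomial refers to Taylor coefficients at its roots. A \emph{dressing datum} is a unit $\gamma$ of $\CC[w]/(P)$, extended to $\CC[w]/(\Pi)$ by $\gamma\gamma^*\equiv1$. For simple poles it is a list of nonzero constants $\gamma_j=\gamma(\varpi_j)$. A property holds for \emph{generic} $\gamma$ if it holds outside a proper real-algebraic subset.

The solution lives on the connected $2^k$-sheeted surface
\[
\Sigma=\{(\zeta,r_1,\dots,r_k):\ \rho\ge0,\ \ r_j^2=(\varpi_j-\zeta)(\varpi_j-\bz)\},
\]
oriented by $\zeta$. There are $2^{k-1}$ branch points over each $\varpi_j$. Let $\Sigma^\circ$ be the complement of the branch points and of $\{\rho=0\}$. Away from the branch points, let $r$ be the real germ at the roots of $\Pi$ with
\[
r^2=(w-\zeta)(w-\bz),\qquad r(\varpi_j)=r_j.
\]
We regard $\sigma\in\{\pm1\}^k$ as the real germ equal to $\sigma_j$ near $\varpi_j$. Then $\Sigma$ has $2^k$ \emph{axes}, on which $r=\sigma(w-z)$, and $2^k$ \emph{ends}, in which $r/|\zeta|\to\sigma$. We write $\one=(1,\dots,1)$.

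The interpolation problem asks for polynomials $a,b$ with
\begin{equation}\label{eq:int}
a\equiv\gamma rb\pmod\Pi,\qquad \deg a\le N,\quad \deg b\le N-1.
\end{equation}
These are $2N$ linear equations in $2N+1$ unknowns. Unless stated otherwise, $(a,b)$ is the solution given by the signed maximal minors, taken in the monomial bases. Let $A$ be the coefficient of $w^N$ in $a$, and $B$ that of $w^{N-1}$ in $b$. Put
\[
D=A-B,\qquad \tau=|A|^2-|B|^2,\qquad \ve=\frac{A+B}{D},\qquad\text{so that}\quad X=\frac{\tau}{|D|^2}.
\]
Thus $D=0$ exactly when \eqref{eq:int} has a nonzero solution in which these two coefficients agree. Multiplying \eqref{eq:int} by its conjugate and comparing degrees gives
\begin{equation}\label{eq:norm}
aa^*-r^2bb^*=\tau\Pi .
\end{equation}

\begin{rem}
For simple poles this is the algorithm of \cite{BT}. Consider $\Psi=\left(\begin{smallmatrix}a&rb^*\\ rb&a^*\end{smallmatrix}\right)$ on the Riemann surface of $r$. Its determinant is $\tau\Pi$, and at the two points over $\varpi_j$ it has the constant left null vectors $(1,\mp\gamma_j)$. Let $\Psi_\infty$ be the limit of $\Psi/w^N$ at one point over $\infty$. Then $\chi=P^*\Psi_\infty\Psi^{-1}$ equals $I$ there, satisfies the $U(1,1)$ reality condition, and has rank-one residues with these constant rows. So $\chi$ is the dressing matrix. Its value at the other point over $\infty$ is the Cartan embedding of $B/A$. Poles of higher order describe coalescing solitons.
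\end{rem}

Two further germs will be central:
\[
s^+=\frac{\gamma r}{w-\zeta},\qquad s^-=\frac{\gamma r}{w-\bz},\qquad s^\pm(s^\pm)^*\equiv1 .
\]
Let $T(s)$ be the determinant of $(a',b')\mapsto a'-sb'\bmod\Pi$ on pairs of degree at most $N-1$. Put $T^\pm=T(s^\pm)$ and $T_\sigma=T(\sigma\gamma)$. Writing $a=(w-\zeta)a'+a(\zeta)$ in the minors gives $a(\zeta)=\Pi(\zeta)T^+$, and likewise $a(\bz)=\Pi(\bz)T^-$, up to one fixed sign. By \eqref{eq:norm},
\begin{equation}\label{eq:tau}
\tau=\Pi(\bz)\,T^-\,\overline{T^+},\qquad\text{and}\qquad \tau=\Pi(z)|T_\sigma|^2\ \text{ on the axis }\sigma .
\end{equation}

Near a branch point over $\varpi_j$ we use the coordinate $\eta=(\varpi_j-\zeta)^{1/2}$ and the variable $y=(w-\zeta)^{1/2}$. Then
\[
w-\varpi_j=y^2-\eta^2,\qquad r=y\,(w-\bz)^{1/2}.
\]
Taylor coefficients at $y=\eta$ are obtained from those at $w=\varpi_j$ by a triangular matrix with diagonal $1,2\eta,(2\eta)^2,\dots$. Written in $y$, the conditions at $\varpi_j$ are analytic through $\eta=0$, and the same holds in the conjugate variables at $\bar\varpi_j$. Hence
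\[
\hat D=D\prod_j|r_j|^{N_j(N_j-1)}
\]
is analytic on $\Sigma$. Near a branch point it is a nonvanishing multiple of the corresponding determinant of the rewritten system.

We call $\gamma$ \emph{admissible} if every $T_\sigma$ is nonzero and $\hat D\ne0$ at the branch points.

\begin{lem}\label{lem:adm}
Every sufficiently small datum is admissible, and so is a generic one.
\end{lem}
\begin{proof}
Multiply the conditions modulo $P^*$ by $\gamma^*$, so that all equations are polynomial in $\gamma,\bar\gamma$. At $\gamma=0$, the kernel equations for $T_\sigma$ say $P\mid a'$ and $P^*\mid b'$, which forces $a'=b'=0$.

At a branch point over $\varpi_j$, separate even and odd powers of $y$. For every unit $\gamma$, the conditions at $\varpi_j$ and $\bar\varpi_j$ then say that $a$ vanishes to order $\lceil N_j/2\rceil$, and $b$ to order $\lfloor N_j/2\rfloor$, at both points. At $\gamma=0$ the remaining conditions give each of $a,b$ another $N-N_j$ zeros. For even $N_j$ this forces $b=0$, and for odd $N_j$ it forces $a=0$. In both cases $A=B$ forces the other polynomial to vanish too.

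So the finitely many polynomials in $\gamma,\bar\gamma$ that govern admissibility are nonzero at $0$.
\end{proof}

\subsection{The dressed metric}
Let $\hat r=w-z+O(1/w)$ be the branch of $r$ at infinity. Define $E$ and $v$ by
\[
(a-\hat rb)/D=w^N+Ew^{N-1}+\cdots,\qquad v=\Imag E .
\]

\begin{prop}\label{prop:metric}
Let $\gamma$ be admissible. Then $\ve$ and
\begin{equation}\label{eq:functions}
\Omega=\frac{2v}{X}+\mathrm{const},\qquad e^{2u}=\frac{\tau}{|T_\one|^2\,|\Pi(\zeta)|}
\end{equation}
define a vacuum metric with the following properties.
\begin{enumerate}
\item It is analytic and Lorentzian at every point of $\Sigma^\circ$ where $D\neq0$, ergosurfaces included, and at the branch points over simple poles.
\item The branch points over multiple poles lie at infinite distance, and the curvature tends to zero there.
\item On the axis $\sigma$ we have $X>0$, $\Omega$ is constant, and $e^u=|T_\sigma/T_\one|$.
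\item In every end, $\ve$ is analytic in $(1/|\zeta|,\,z/|\zeta|)$ and tends to $1$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:tau}, $\tau D\ne0$ on a dense open subset of $\Sigma^\circ$. We work there, and rescale $(a,b)$ so that $A-B=1$, except when computing determinants.

The pair $(r^2b^*,a^*)$ also satisfies the congruence in \eqref{eq:int}. Since $\tau\ne0$, subtracting top coefficients shows that every solution of degrees at most $(N+1,N)$ has the form
\begin{equation}\label{eq:span}
\ell\,(a,b)+\beta\,(r^2b^*,a^*),\qquad \deg\ell\le1,\quad\beta\in\CC .
\end{equation}
Also $a(\zeta)a(\bz)\ne0$, by \eqref{eq:norm}.

\step{a}{The Ernst equation.}
Differentiating \eqref{eq:int} shows that $\bigl(2(w-\zeta)a_\zeta,\ 2(w-\zeta)b_\zeta-b\bigr)$ is of the form \eqref{eq:span}. Evaluate at $w=\zeta$ and compare top coefficients. This gives $\ell=\beta(w-\zeta)$ and
\begin{equation}\label{eq:lax}
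\begin{gathered}
2a_\zeta=\beta a+\beta(w-\bz)b^*,\qquad 2(w-\zeta)b_\zeta=b+\beta(w-\zeta)b+\beta a^*,\\
\beta=\ve_\zeta/X=-b(\zeta)/a^*(\zeta).
\end{gathered}
\end{equation}
The same equations hold with $\zeta$ and $\bz$ exchanged and with $\beta'=\ve_\bz/X$ in place of $\beta$. Using them to differentiate $-b(\zeta)/a^*(\zeta)$ in $\bz$, we obtain
\[
\beta_\bz=\frac{\beta-\beta'}{4i\rho}+\tfrac12\beta(\beta'-\bar\beta).
\]
Since $2X_\bz/X=\beta'+\bar\beta$, this is the first equation in \eqref{eq:ernst}. Together with \eqref{eq:norm}, \eqref{eq:lax} also gives, in any normalization,
\begin{equation}\label{eq:inv}
(1/\ve)_\zeta=\frac{a(\zeta)b(\zeta)}{\Pi(\zeta)(A+B)^2},\qquad
(1/\ve)_\bz=\frac{a(\bz)b(\bz)}{\Pi(\bz)(A+B)^2}.
\end{equation}

\step{b}{The quadratures.}
For $Q=a-\hat rb$, \eqref{eq:lax} reads $2Q_\zeta=\beta Q-\beta\hat rQ^*/(w-\zeta)$. Hence $2E_\zeta=i\beta(2v-\rho)$, and likewise $2E_\bz=i\beta'(2v+\rho)$. It follows that $(2v/X)_\zeta=-i\rho Y_\zeta/X^2$.

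For $u$ we apply Jacobi's formula to $T^-$. The $\zeta$-derivative of the underlying map sends $(a',b')$ to $s^-b'/(2(w-\zeta))$. Write $b'/(w-\zeta)=b_1+b'(\zeta)/(w-\zeta)$ with $b_1$ a polynomial. The map $b'\mapsto b_1$ is nilpotent and contributes no trace. Thus $\partial_\zeta\log T^-=\frac12\hat b(\zeta)$, where $\hat a,\hat b$ have degree at most $N-1$ and
\[
\hat a-s^-\hat b\equiv s^-/(w-\zeta).
\]
The pair $(r^2\hat a,(w-\zeta)\hat b+1)$ is of the form \eqref{eq:span}. Its first entry vanishes at $\zeta$ and $\bz$, so $\ell=0$. Therefore $\hat b(\zeta)=(\partial_w\log a^*)(\zeta)$. By symmetry, $\partial_\zeta\log\overline{T^+}=\frac12(\partial_w\log a)(\zeta)$. Now \eqref{eq:tau} and \eqref{eq:norm} give
\[
\partial_\zeta\log\tau=\tfrac12(\partial_w\log aa^*)(\zeta)=\partial_\zeta\log|\Pi(\zeta)|+i\rho\,\beta\,\overline{\beta'} .
\]
This is the last equation in \eqref{eq:ernst}.

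\step{c}{Regularity.}
The constant in $\Omega$ only shifts $t$ by a multiple of $\varphi$, so we take it to be zero. Then $g_{tt}=-X$ and $g_{t\varphi}=-2v$ are analytic where $\hat D\ne0$. It remains to treat $g_{\varphi\varphi}=(\rho^2-4v^2)/X$.

Where $\hat D\neq0$, the congruence has a unique solution $(\tilde a,\tilde b)$ with monic entries of degrees $(N+1,N)$ and $\tilde a-\hat r\tilde b=O(w^{N-1})$. Indeed, its free coefficients solve a square system with determinant $\pm D$, or its rewritten version at a branch point. This solution is analytic, and comparing top coefficients gives
\[
X(\tilde a,\tilde b)=(r^2b^*,a^*)+(w-z-2iv)(a,b).
\]
By \eqref{eq:norm}, $\tilde a\tilde a^*-r^2\tilde b\tilde b^*=-g_{\varphi\varphi}\Pi$. So $g_{\varphi\varphi}$ is analytic. The Killing block has determinant $-\rho^2$.

The remaining block of the metric is
\begin{equation}\label{eq:conf}
\frac{|D|^2\,|d\zeta|^2}{|T_\one|^2|\Pi(\zeta)|}=\frac{|\hat D|^2\,|d\zeta|^2}{|T_\one|^2\prod_j|r_j|^{2N_j^2}} .
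\end{equation}
Near a branch point this is a positive analytic multiple of $|\eta|^{2-2N_j^2}|d\eta|^2$. This proves (1). It also proves (2), since the curvature in an orthonormal frame is $O(|\eta|^{2N_j^2-3})$.

Statement (3) follows from \eqref{eq:tau} and \eqref{eq:ernst}. For (4), use $|\zeta|b$ as the unknown. The system is then analytic in $(1/|\zeta|,z/|\zeta|)$, and at infinity the minor that gives $A$ is $\pm T_\sigma\ne0$. So $B/A=O(1/|\zeta|)$.
\end{proof}

The metric \eqref{eq:conf} degenerates at each zero of $D$ in $\Sigma^\circ$. We call these zeros the \emph{rings}.

\begin{eg}
Take $N=1$, $\varpi_1=ic$, $\mathsf a=\sqrt{m^2+c^2}$ and $\gamma=-i(\mathsf a-c)/m$. In Boyer--Lindquist coordinates $(R,\theta)$ we have $r_1=-(R-m)+ic\cos\theta$. Then \eqref{eq:int} gives $\ve=1-2m/(R+i\mathsf a\cos\theta)$. The surface $\Sigma$ is the usual two-sheeted extension of the naked Kerr solution, and it carries one ring.
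\end{eg}

\section{Ring Singularities of $N$-solitonic Solutions}

\subsection{A problem for a single polynomial}
Let $V_d$ be the real vector space of complex polynomials of degree at most $d$ whose coefficient of $w^d$ is real. Its dimension is $2d+1$.

List the roots of $P$, with multiplicity, as $w_1,\dots,w_N$. Put $P_m=\prod_{i\le m}(w-w_i)$ and $\Pi_m=P_mP_m^*$. For a unit $s$ with $ss^*\equiv1$, the \emph{$m$-th problem} is
\begin{equation}\label{eq:h}
h\equiv sh^*\pmod{P_m},\qquad 0\ne h\in V_{m-1}.
\end{equation}
The congruence then also holds modulo $\Pi_m$. Let $Z_m^\pm\subset\Sigma^\circ$ be the set where \eqref{eq:h} is solvable for $s=s^\pm$, and put $Z_0^\pm=\emptyset$. A solution is \emph{simple} if
\[
\deg h=m-1,\qquad \gcd(h,h^*)=1,\qquad h(\zeta)h^*(\zeta)\ne0 .
\]
We shall use the following observation repeatedly.
\begin{itemize}
\item[(U)] If $h_1,h_2$ satisfy the congruence in \eqref{eq:h} and $h_1h_2^*-h_1^*h_2$ has degree less than $2m$, then this polynomial vanishes. Hence $h_2/h_1$ is real, and it is a polynomial if $\gcd(h_1,h_1^*)=1$.
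\end{itemize}

\begin{lem}\label{lem:rings}
The set of rings is $Z_N^+\cup Z_N^-$. Suppose the $N$-th problem has a simple solution at a ring, for one choice of sign. Then the ring does not belong to the set of the other sign, $1/\ve$ has a nondegenerate zero there, and a scalar invariant of the curvature is unbounded near it.
\end{lem}
\begin{proof}
A solution $h$ for $s^+$ gives the solution $((w-\zeta)h,h^*)$ of \eqref{eq:int}, in which the two top coefficients agree. For $s^-$, replace $\zeta$ by $\bz$.

Conversely, take a nonzero solution of \eqref{eq:int} with $A=B$, and write it as $c\,(a_1,b_1)$ with $a_1,b_1$ coprime and $c$ monic. By \eqref{eq:norm}, $a_1a_1^*=r^2b_1b_1^*$. So $b_1^*$ divides $a_1$, with a linear quotient that vanishes at $\zeta$ or $\bz$. After rescaling, $b_1=h_1^*$, and $a_1$ is $(w-\zeta)h_1$ or $(w-\bz)h_1$.

Then $c$ annihilates $h_1-s^\pm h_1^*$ modulo $\Pi$. By conjugation so does $c^*$, and hence so does the real polynomial $c_0=\gcd(c,c^*)$. The polynomial $h=c_0h_1$ lies in $V_{N-1}$, because either its degree is below $N-1$ or $A=B$ makes its top coefficient real. So $h$ solves \eqref{eq:h}.

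Now let $h$ be simple, say for $s^-$. The other case follows by exchanging $\zeta$ and $\bz$. The pair $(a,b)=((w-\bz)h,h^*)$ is coprime. For any other solution $(a_2,b_2)$ of \eqref{eq:int}, the polynomial $ab_2-a_2b$ has degree less than $2N$ and so vanishes. Thus the solution is unique up to scale, and $A+B\neq0$. Since $a(\zeta)\ne0$, the point is not in $Z_N^+$.

By \eqref{eq:inv}, with $x=\zeta-\zeta_0$ centered at the ring,
\[
W:=1/\ve=c_1x+c_2x^2+c_3x\bar x+c_4\bar x^2+O(|x|^3),\qquad c_1\ne0 .
\]
The function $W$ also solves the Ernst equation. Its first-order terms give $c_3=-c_1/(4i\rho)$ and $c_4=-\bar c_1/(8i\rho)\ne0$. Therefore
\[
\partial_\zeta\partial_\bz\log W=-\frac{2c_4\bar x}{c_1x^2}+O(1).
\]
Since $D=(A+B)W$, the Gauss curvature of \eqref{eq:conf} has leading term $|x|^{-3}\cos(3\arg x+\theta_0)$, up to a nonzero constant factor.

The surface $t=\varphi=0$ is fixed by the isometry $(t,\varphi)\mapsto(-t,-\varphi)$, so this is a sectional curvature of the spacetime. The isometry fixes only one line of self-dual two-forms. That line is therefore an eigenspace of the Weyl operator, and the real part of its eigenvalue is proportional to this sectional curvature. An unbounded eigenvalue makes the trace of the square or of the cube of the Weyl operator unbounded.
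\end{proof}

We call such a ring \emph{simple}.

\subsection{The count}

\begin{thm}\label{thm:count}(Ring count)
Fix non-real poles of orders $N_1,\dots,N_k$, and let $n$ be given by \eqref{eq:n}.
\begin{enumerate}
\item For generic $\gamma$ there are exactly $n$ rings, all of them simple.
\item For every admissible $\gamma$ there are finitely many rings. Under a small generic perturbation of $\gamma$, each one splits into a positive number of simple rings that does not depend on the perturbation. These multiplicities add up to $n$.
\end{enumerate}
\end{thm}

The two types of ring are zeros of $D$ with opposite indices, so the degree of $D$ only detects the difference of their numbers. The proof instead adds the poles one at a time, using a function for which both types count with the same sign.

\begin{proof}
Throughout, $\delta$ denotes a derivative along $\Sigma^\circ$. Thus
\begin{equation}\label{eq:ds}
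\frac{\delta s^\pm}{s^\pm}=\pm\frac12\Bigl(\frac{\delta\zeta}{w-\zeta}-\frac{\delta\bz}{w-\bz}\Bigr).
\end{equation}
We use standard facts on the dimension and stratification of semialgebraic sets \cite{BCR}.

\step{a}{The sets $Z_m^\pm$ are finite, and generically all solutions are simple.}
Given a solution of \eqref{eq:h}, write $h=c\,h_1$ with $c=\gcd(h,h^*)$, and let $e$ be the degree of $c_1=\gcd(c,P_m)$. Since $c$ is real, $\deg c\ge2e$. Moreover
\begin{equation}\label{eq:red}
s\equiv h_1/h_1^*\pmod{\Pi_m/(c_1c_1^*)},
\end{equation}
and $h_1$ is a unit for this modulus.

If the semialgebraic set $Z_m^\pm$ were infinite, it would contain an analytic arc along which $h_1$ is analytic and of constant degree, and $c_1$ is constant. Consider the rational function
\[
\delta h_1/h_1-\delta h_1^*/h_1^*-\delta s/s .
\]
By \eqref{eq:red} it has $2(m-e)$ zeros. Over the denominator $h_1h_1^*r^2$, its numerator has degree at most $2\deg h_1+2$. This is less than $2(m-e)$ unless $e=0$ and $\deg h_1=m-1$. In that case the top coefficient of $h_1$ is real, so the function vanishes at infinity and the numerator has degree at most $2m-1$.

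The function therefore vanishes identically, and
\[
(h_1/h_1^*)^2\bigl((w-\zeta)/(w-\bz)\bigr)^{\pm1}
\]
is constant along the arc. Its only zeros or poles of odd order are $\zeta$ and $\bz$. So $\zeta$ is constant, a contradiction. Hence $Z_m^\pm$ is finite for every $\gamma$.

Next we count parameters in the $2m$-dimensional real space of units $s$ modulo $P_m$. By \eqref{eq:red}, $s$ is determined by $h_1$, up to real scale, and by $2e\le\deg c$ further real parameters. This gives at most $2m-2-\deg c$ parameters if $\deg h=m-1$, and at most $2m-3$ otherwise. When $c=1$, the condition $h(\zeta)h^*(\zeta)=0$ removes two more. So the data admitting a solution have codimension at least $2$, and those admitting a non-simple solution have codimension at least $3$.

At a fixed point of $\Sigma^\circ$, the map $\gamma\mapsto s^\pm$ is an algebraic bijection. Since $\dim\Sigma^\circ=2$, a generic $\gamma$ has the following properties for all $m$:
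\begin{itemize}
\item[(G1)] every solution of \eqref{eq:h} with $s=s^\pm$, at every point of $\Sigma^\circ$, is simple;
\item[(G2)] \eqref{eq:h} has no solution for $s\equiv e^{i\theta}\sigma\gamma \pmod P$, for any real $\theta$ and any $\sigma$.
\end{itemize}
We assume these in Steps $b$ and $c$.

\step{b}{A function with index $+1$ on $Z_m^\pm$ and $-1$ on $Z_{m-1}^\pm$.}
Consider the real-linear map
\[
L:V_{m-1}\to\CC[w]/(P_{m-1}),\qquad Lh=h-sh^*,
\]
between spaces of dimensions $2m-1$ and $2m-2$. Let $\tilde h\in\ker L$ be the vector of its signed maximal minors, and define
\[
\Theta_m(s)=\frac{\tilde h-s\tilde h^*}{P_{m-1}}(w_m),\qquad \Theta_m^\pm=\Theta_m(s^\pm).
\]

We claim that $\tilde h=0$, that is $\dim\ker L\ge2$, exactly when the $(m-1)$-th problem is solvable. If $h$ solves that problem, then $h$ and $wh$ lie in $\ker L$. Conversely, take independent $h_1,h_2\in\ker L$ with $\deg h_1\le m-2$. By (U), their leading coefficients have a real ratio. If $h_1\notin V_{m-2}$, this forces $\deg h_2\le m-2$, and a nonzero real combination of $h_1,h_2$ has degree at most $m-3$. This proves the claim.

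Consequently $\Theta_m(s)=0$ exactly when the $m$-th or the $(m-1)$-th problem is solvable. In particular, the zero set of $\Theta_m^\pm$ is $Z_m^\pm\cup Z_{m-1}^\pm$. By (U), a point where the $m$-th problem has a simple solution is not in $Z_{m-1}^\pm$, so the union is disjoint.

Let $\mathcal R_m[F]$ be the sum of the residues of $F/\Pi_m$ at the roots of $\Pi_m$. It depends only on $F$ modulo $\Pi_m$, and it vanishes on polynomials of degree at most $2m-2$. For a simple solution $h$ and $\deg\ell\le1$, \eqref{eq:ds} and the residue theorem give
\begin{equation}\label{eq:res}
\mathcal R_m\Bigl[hh^*\ell\,\frac{\delta s^\pm}{s^\pm}\Bigr]=\mp\tfrac12\bigl(\mu\,\ell(\zeta)\,\delta\zeta-\bar\mu\,\ell(\bz)\,\delta\bz\bigr),\qquad
\mu=\frac{h(\zeta)h^*(\zeta)}{\Pi_m(\zeta)}\ne0 .
\end{equation}

\emph{At a point of $Z_m^\pm$,} divide $\tilde h$ by its top coefficient to obtain a monic $h$. This real factor does not change the index. Put $f=h-sh^*$. At the point,
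\[
h^*\delta f\equiv h^*\delta h-h\,\delta h^*-hh^*\,\delta s/s\pmod{\Pi_m}.
\]
Multiply by $w-\bar w_m$ and apply $\mathcal R_m$. On the left, only the residue at $w_m$ survives, and it equals $h^*(w_m)\,\delta\Theta_m/P_{m-1}^*(w_m)$. On the right, the first two terms contribute nothing, because $\deg\delta h\le m-2$. By \eqref{eq:res}, $\delta\Theta_m^\pm$ is a nonzero complex multiple of
\[
\mu(\zeta-\bar w_m)\,\delta\zeta-\bar\mu(\bz-\bar w_m)\,\delta\bz .
\]
Both $\zeta$ and $w_m$ lie in the upper half-plane, so $|\zeta-\bar w_m|>|\bz-\bar w_m|$. The zero is nondegenerate, with index $+1$ for either sign.

\emph{At a point of $Z_{m-1}^\pm$,} let $h$ be the monic solution of degree $m-2$. By (U), $\ker L$ is spanned by $h$ and $wh$. Let $\phi(f)$ be the imaginary part of the sum of the residues of $h^*f/\Pi_{m-1}$ at the roots of $P_{m-1}$. For $G\in V_{m-1}$ we have
\[
2i\,\phi(LG)=\mathcal R_{m-1}[h^*G-hG^*]=0,
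\]
since this polynomial has degree at most $2m-4$. So the nonzero functional $\phi$ cuts out the image of $L$. Expanding the minors in adapted bases shows that $\delta\tilde h$ is a nonzero constant multiple of
\[
\phi(\delta L\,h)\,wh-\phi(\delta L\,wh)\,h .
\]
For real $\ell$ of degree at most one, \eqref{eq:res} with $m-1$ in place of $m$ gives $\phi(\delta L\,\ell h)=\pm\frac12\Imag(\mu\ell(\zeta)\delta\zeta)$. Hence $\delta\tilde h$ is a nonzero constant multiple of $\bigl(w\Imag(\mu\delta\zeta)-\Imag(\mu\zeta\delta\zeta)\bigr)h$. As $h$ does not solve the $m$-th problem, $\delta\Theta_m^\pm$ is a nonzero complex multiple of
\[
\mu(w_m-\zeta)\,\delta\zeta-\bar\mu(w_m-\bz)\,\delta\bz .
\]
Here $|w_m-\zeta|<|w_m-\bz|$, so the index is $-1$.

\step{c}{Branch points and the boundary.}
Consider a branch point over $\varpi_j$, and let $l$ be the multiplicity of $\varpi_j$ in $P_{m-1}$. Rewrite the $l$ conditions at $\varpi_j$ as the vanishing, to order $l$ at $y=\eta$, of
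\[
f^+=yh-\gamma(w-\bz)^{1/2}h^*\qquad\text{or}\qquad f^-=h-\gamma y(w-\bz)^{-1/2}h^* .
\]
This is a complex-linear change of the equations, so it multiplies $\tilde h$ by a positive function. The new $\tilde h$ is analytic at $\eta=0$. Define $C^\pm(\eta)$ as follows:
\begin{itemize}
\item if $w_m=\varpi_j$, it is the coefficient of $(y-\eta)^l$ in $f^\pm$, evaluated on the new $\tilde h$;
\item if $w_m\ne\varpi_j$, it is $\Theta_m^\pm$, computed with the new $\tilde h$.
\end{itemize}

We check that $C^\pm(0)\neq0$ for generic $\gamma$. It is a polynomial in $\gamma,\bar\gamma$, so one example suffices. At $\eta=0$, the rewritten conditions say that $h$ is divisible by $K=(w-\varpi_j)^{l_1}(w-\bar\varpi_j)^{l_2}$. Here $(l_1,l_2)=(\lfloor l/2\rfloor,\lceil l/2\rceil)$ for $f^+$, and the reverse for $f^-$. The quotient must satisfy the remaining conditions, with $s$ replaced by $sK^*/K$.

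Choose $\gamma$ so that these are satisfied by a monic $h_1$ of degree $m-1-l$ that is coprime to $h_1^*\Pi$. By (U), $\tilde h$ is a nonzero multiple of $Kh_1$. If $w_m=\varpi_j$, then $C^\pm(0)$ is a nonzero multiple of $h_1(\varpi_j)$ or of $h_1^*(\varpi_j)$. Otherwise it is a nonconstant affine function of a Taylor coefficient of $\gamma$ at $w_m$ that has not yet been used. So we may assume $C^\pm(0)\ne0$ for all $m$ and all branch points.

If $w_m\ne\varpi_j$, then $\Theta_m^\pm$ does not wind around the branch point. If $w_m=\varpi_j$, use $(w-\varpi_j)^l=(y-\eta)^l(y+\eta)^l$. Up to positive and constant factors,
\[
\Theta_m^+=\eta^{-l-1}C^+,\qquad \Theta_m^-=\eta^{-l}C^- .
\]
The two winding numbers then add up to $-(2l+1)$.

Now compactify $\Sigma$ by adding an arc $\theta=\arg\zeta\in[0,\pi]$ at infinity in each end. On each axis, $s^\pm$ is constant. On the arc of the end $\sigma$,
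\[
s^\pm\equiv-e^{\mp i\theta}\sigma\gamma\pmod P .
\]
By (G2), $\Theta_m^\pm$ has no zero on the boundary. The value of $s^-$ at $(\sigma,\theta)$ equals that of $s^+$ at $(-\sigma,\pi-\theta)$. So the total boundary windings of $\Theta_m^+$ and $\Theta_m^-$ cancel.

Put $n_m=\#Z_m^++\#Z_m^-$. The argument principle, applied to $\Theta_m^+$ and to $\Theta_m^-$, gives
\[
n_m-n_{m-1}=2^{k-1}(2l+1),
\]
where $l$ is the multiplicity of $w_m$ in $P_{m-1}$. Summing over $m$, and using $\sum_{l<N_j}(2l+1)=N_j^2$, we obtain $n_N=n$. With Lemmas \ref{lem:adm} and \ref{lem:rings}, this proves (1).

\step{d}{Arbitrary admissible data.}
Let $\gamma_0$ be admissible. It has finitely many rings by Step $a$. Around each ring choose a closed disc $\Delta\subset\Sigma^\circ$ that contains no other point of any $Z_m^\pm$, and take the discs disjoint.

For $\gamma$ near $\gamma_0$, no ring lies near a branch point, because $\hat D\ne0$ there. None lies near the boundary either. Indeed, a solution $h$ of the $N$-th problem gives the kernel vector $(h,h^*)$ for $T(s^\pm)$, whereas $T\neq0$ for the boundary data by admissibility. By compactness, all rings of $\gamma$ lie in the discs.

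The sum over $m$ and over both signs of the winding numbers of $\Theta_m^\pm$ on $\partial\Delta$ is constant for $\gamma$ near $\gamma_0$. By Step $b$ it telescopes, for generic $\gamma$, to the number of rings in $\Delta$. So the multiplicities are well defined, and they add up to $n$.

It remains to show that they are positive. Let $h$ solve the $N$-th problem at the center of $\Delta$. Choose $c\in\RR$ so that $i(1+s)-c(1-s)$ is a unit, and write $h=F+(i-c)G$ with $F,G$ real, $\deg F\le N-1$ and $\deg G\le N-2$. Then \eqref{eq:h} becomes
\[
G\equiv fF\pmod\Pi,\qquad f=\frac{s-1}{i(1+s)-c(1-s)} .
\]
Here $F\neq0$, and $f$ is real. The real class $f$ can be used as a local coordinate in place of $s$, and hence of $\gamma$.

For fixed $F\ne0$, a suitable $G$ exists exactly when $\mathcal R_N[fFw^i]=0$ for $0\le i\le N$. These linear conditions on $f$ are independent, because the $Fw^i$ are independent modulo $\Pi$ and the residue pairing is nondegenerate. Their solution space therefore varies continuously with $F$. Perturb $F$, adjusting $f$, so that $F$ has degree $N-1$ and is coprime to $\Pi$. Then $f\equiv G/F$, and $G$ can be perturbed freely so as to make $h$ simple.

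Thus the center of $\Delta$ is a simple ring for data arbitrarily close to $\gamma_0$. By the computation in Step $b$, it is a nondegenerate zero of $\Theta_N^\pm$ at which $\tilde h\ne0$. So it persists as a ring for all nearby data, including generic ones.
\end{proof}

\begin{eg}
For simple poles, eliminating $b'$ shows that $|T_\sigma|$ is a $\sigma$-independent multiple of the absolute value of the Pick determinant
\[
\mathcal P_\sigma=\det\left(\frac{1-\sigma_i\sigma_j\gamma_i\bar\gamma_j}{\varpi_i-\bar\varpi_j}\right).
\]
This gives the answer to the two-soliton question of \cite{BT}. Every admissible two-soliton solution with distinct poles has four rings, with multiplicity, on its four sheets, and it has no other singularity off the axes. On the axis between the two sources, $e^u=|\mathcal P_{(1,-1)}/\mathcal P_{(1,1)}|$.
\end{eg}

\section{Control of Multipoles and Rings}

The \emph{principal end} is the one reached as $z\to+\infty$ along the axis $\one$. Its other axis is $-\one$. On the axis $\one$, expand
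\[
\frac{1-\ve}{1+\ve}=\sum_{i\ge0}\frac{m_i}{z^{i+1}} .
\]
By the algorithm of Fodor, Hoenselaers and Perj\'es \cite{FHP}, the complex Geroch--Hansen moment of order $i$ is $m_i$ plus a polynomial in $m_0,\dots,m_{i-1}$ and their conjugates. So prescribing the first $N$ moments is the same as prescribing $m_0,\dots,m_{N-1}$. The mass is $\operatorname{Re}m_0$, the NUT charge is $\Imag m_0$, and when the latter vanishes $J=\Imag m_1$.

\begin{thm}\label{thm:control}(Control)
Let $m_0=M>0$ and $m_1,\dots,m_{N-1}\in\CC$ be arbitrary. Fix any non-real poles $\varpi_j$ with orders adding up to $N$. For every sufficiently large $\Lambda$ there is an admissible datum for the poles $\Lambda\varpi_j$ with the following properties.
\begin{enumerate}
\item The principal end is asymptotically flat and has the prescribed moments.
\item The metric extends analytically across the whole of both axes $\pm\one$.
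\item There are exactly $n=2^{k-1}\sum N_j^2$ rings, and all are simple curvature singularities.
\end{enumerate}
\end{thm}

\begin{proof}
By scaling, we may keep the poles $\varpi_j$ fixed and prescribe the moments $\kappa^{i+1}m_i$, where $\kappa=1/\Lambda$.

\step{a}{Match the moments.}
Let $p$ be a small polynomial of degree at most $N-1$. There is a unique monic $q$ of degree $N$ near $P^*$ with
\[
qq^*-pp^*=\Pi .
\]
This follows from the implicit function theorem. The linearization $\dot q\mapsto\dot qP+P^*\dot q^*$ is injective on polynomials of degree less than $N$, so it maps them bijectively onto the real polynomials of degree less than $2N$. Moreover $q=P^*+O(|p|^2)$.

The map from $p$ to the first $N$ coefficients of $p/q$ at infinity has a triangular, invertible derivative at $0$. So we can choose $p$ to make these coefficients equal to $\kappa^{i+1}m_i$, and then
\[
p=\kappa M\,\frac{P^*(w)-P^*(0)}{w}+O(\kappa^2).
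\]
Put $\gamma=p^*/q$ modulo $P$. Then $\gamma=\kappa g$, where $g$ converges as $\kappa\to0$ to the unit $g_0=-MP(0)/(wP^*)$. By Lemma \ref{lem:adm}, $\gamma$ is admissible for small $\kappa$.

Modulo $\Pi$ we have $p^*\equiv\gamma q$ and $q^*\equiv\gamma p$. So on the axis $\one$ the solution of \eqref{eq:int} is, up to scale,
\[
a=q(z)q^*-p(z)p^*,\qquad (w-z)b=q(z)p-p(z)q .
\]
It has $A=q(z)$ and $B=-p(z)$. Hence $(1-\ve)/(1+\ve)=p(z)/q(z)$, and the moments are the prescribed ones.

\step{b}{Check the axes.}
Write $q=w^N+q_1w^{N-1}+\cdots$ and $p=p_0w^{N-1}+\cdots$, and put $c=q_1-\bar p_0$. The formulas above give $E=\operatorname{Re}c-i\ve\Imag c$. Thus
\[
v/X=-\Imag q_1-\Imag p_0\qquad\text{on the axis }\one .
\]
Passing to the axis $-\one$ replaces $p$ by $-p$. Since $p_0=\kappa M$ is real, a single choice of the constant in \eqref{eq:functions} makes $\Omega$ vanish on both axes. Since $|T_{-\one}|=|T_\one|$, the function $u$ also vanishes on both. Near these axes $X>0$, and all metric functions are analytic in $(\rho^2,z)$. This proves (2).

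In the principal end, the leading coefficient of $B/A$ is determined by the limiting system, which does not depend on $\arg\zeta$. So $\ve=1-2p_0/|\zeta|+O(|\zeta|^{-2})$, with an expansion that may be differentiated. Integrating \eqref{eq:ernst} from the axis gives $\Omega=O(|\zeta|^{-1})$ and $u=O(|\zeta|^{-2})$. This proves (1).

\step{c}{Locate the rings.}
We construct $N_j^2$ simple rings near each branch point over $\varpi_j$. Choose a sign and integers $l,l'\ge0$ with
\[
l+l'=N_j-1,\qquad d:=2(l-l')\pm1>0 .
\]
As these choices vary, $d$ takes each of the values $1,3,\dots,2N_j-1$ exactly once.

We seek a solution of the $N$-th problem in the form $h=h_1h_2^*H$, where
\[
h_1=\eta^{2l}F\Bigl(\frac{w-\zeta}{\eta^2}\Bigr),\qquad h_2=\eta^{2l'}G\Bigl(\frac{w-\zeta}{\eta^2}\Bigr),\qquad \eta=\kappa^{1/d}U,
\]
and $F,G,H$ are monic of degrees $l$, $l'$ and $N-N_j$. With $y=\eta S$, the conditions at $\varpi_j$ become
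\begin{equation}\label{eq:pade}
U^dS^{\pm1}F(S^2)\equiv C\,G(S^2)\pmod{(S-1)^{N_j}},\qquad
C=g\,(w-\bz)^{\pm1/2}\frac{h_1^*H^*}{h_2^*H},
\end{equation}
where $C$ is evaluated at $w=\zeta+\eta^2S^2$. The conditions at the other poles say that $H\equiv O(\kappa)$ modulo $H_0=P/(w-\varpi_j)^{N_j}$. These are $N$ complex equations in $N$ complex unknowns. They are real-analytic in the unknowns and in $(\kappa^{1/d},g)$.

At $\kappa=0$ and $g=g_0$ we have $H=H_0$, and $C$ is a nonzero constant. Then \eqref{eq:pade} is a linear relation among $N_j+1$ distinct powers of $S$. By the Vandermonde determinant, any $N_j$ distinct powers are independent modulo $(S-1)^{N_j}$. So the relation is unique up to scale, and none of its coefficients vanishes. It determines $F$, $G$ and $U^d\ne0$, which gives $d$ solutions, and $F(0)G(0)\ne0$.

The polynomials $F$ and $G$ are coprime. Otherwise, removing a common factor $S^2-c$ would leave a relation among $N_j-1$ powers modulo $(S-1)^{N_j-1}$.

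Each of the $d$ solutions is nondegenerate. The Jacobian is block triangular with respect to $H$, and the same Vandermonde determinant makes \eqref{eq:pade} an invertible linear system for the coefficients of $U^dF$ and the lower coefficients of $G$. By the implicit function theorem, the solutions persist for small $\kappa>0$. The resulting polynomials $h$ are simple, because $F,G$ are coprime, $F(0)G(0)\ne0$, and the roots of $H$ lie near the other poles.

Rings with the same $d$ have different $U$, and rings with different $d$ lie at the different scales $|\eta|\asymp\kappa^{1/d}$. We have found $\sum d=N_j^2$ distinct simple rings near each branch point over $\varpi_j$, and so $n$ in all. By Theorem \ref{thm:count}(2) there are no others.
\end{proof}

\begin{rem}
For a single pole of order $N$, the axes $\pm\one$ are the only ones. The spacetime then has no strut or Misner string anywhere. Like the naked Kerr solution, it has two asymptotically flat ends, of masses $M$ and $-M$. It has exactly $N^2$ rings, and its first $N$ moments are prescribed. For $N\ge2$ it also has the additional end described in Proposition \ref{prop:metric}(2). Already $N=2$ realizes every pair $(M,J)$ with $M>0$.
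\end{rem}

\section{Conclusions and Outlook}

For vacuum dressing with non-real poles, the two kinds of data considered in \cite{BT} separate. The orders of the poles fix the number of rings, and the dressing constants remain free to fix the moments. Counted with multiplicity, the attainable numbers of rings are exactly those in \eqref{eq:n}:
\[
1,\ 4,\ 9,\ 10,\ 12,\ 16,\ \dots
\]
In particular, no admissible dressing of this kind has two or three. The count refers to all of $\Sigma$. The number of rings on one Weyl sheet depends on where the cuts are placed.

Several questions remain. We have not described the local geometry at a non-simple ring. For $k\ge2$, the axes other than $\pm\one$ may carry struts, which Proposition \ref{prop:metric} measures but Theorem \ref{thm:control} does not remove. Real poles, which produce horizons, are not covered, since the sign of the index in Step $b$ of Theorem \ref{thm:count} comes from $\Imag w_m>0$. Finally, in the Einstein--Maxwell case the rings need not lie on ergosurfaces, and it would be interesting to know whether their number is still rigid.

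\end{document}
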